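\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak{g}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cB{\mathcal{B}}
\newcommand\Pgl{\mathsf{gl}}
\newcommand\Po{\mathsf{o}}
\newcommand\Psp{\mathsf{sp}}

\begin{document}

\title[Prime divisors of dimensions]
{Highest weight modules whose dimension has few prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge1$. We show that the irreducible modules $V(\lambda)$ for complex
simple Lie algebras of large rank whose dimension has at most $k$ distinct
prime divisors lie, up to dilation of $\lambda+\rho$, in finitely many
explicit families. Apart from finitely many modules and their dilates, the
same holds in all ranks $n\ge 2k^2+k$. As a corollary, we list the
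irreducible modules of prime power dimension in all types and ranks, again
up to finitely many modules and their dilates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V(\lambda)$ be the irreducible module with dominant highest weight
$\lambda=\sum a_i\lambda_i$ for a complex simple Lie algebra $\g$ of rank
$n$. The fundamental weights $\lambda_i$ are numbered as in \cite{bourbaki},
and $\rho=\sum\lambda_i$. Write $\omega(d)$ for the number of distinct prime
divisors of $d$. We ask what can be said about $\g$ and $\lambda$ when
$\omega(\dim V(\lambda))$ is bounded.

If $\lambda+\rho=m(\sigma+\rho)$ with $\sigma$ dominant and $m$ a positive
integer, we call $\lambda$ the \emph{dilate} of $\sigma$ by $m$. Weyl's
formula then gives $\dim V(\lambda)=m^{|\Phi^+|}\dim V(\sigma)$, where
$\Phi^+$ is the set of positive roots. So it is enough to consider
\emph{primitive} weights, those with $\gcd(a_1+1,\dots,a_n+1)=1$.

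The natural examples come from tensors. A \emph{shape} is a pair of
partitions $(\mu,\nu)$, possibly empty, with $\nu$ empty except in type $A$.
If the shape has at most $n-2$ rows in all, we identify $\mu$ with the weight
$\sum(\mu_i-\mu_{i+1})\lambda_i$ and put
$\nu^*=\sum(\nu_i-\nu_{i+1})\lambda_{n+1-i}$. Each shape gives the families
of modules in Table~\ref{table1}. The polynomials $\Pgl_{\mu,\nu}$, $\Po_\mu$
and $\Psp_\mu$ in the table have one linear factor for each box of the shape;
they are written out in Section~\ref{sec:shapes}.

\begin{table}[htbp]
\caption{The modules attached to a shape}\label{table1}
\[
\begin{array}{|l|l|l|}
\hline
\g & \lambda & \dim V(\lambda)\\ \hline\hline
A_n & \mu+\nu^* & \Pgl_{\mu,\nu}(n+1)\\ \hline
B_n & \mu & \Po_\mu(2n+1)\\
    & \mu+\lambda_n & 2^n\,\Psp_\mu(2n)\\ \hline
C_n & \mu & \Psp_\mu(2n)\\
    & 2\mu+\lambda_1+\dots+\lambda_{n-1} & 2^{n(n-1)}\,\Po_\mu(2n+1)\\ \hline
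D_n & \mu & \Po_\mu(2n)\\
    & \mu+\lambda_{n-1},\ \ \mu+\lambda_n & 2^{n-1}\,\Psp_\mu(2n-1)\\ \hline
\end{array}
\]
\end{table}

Our main result says that in large rank there is no other way for the
dimension to have few prime divisors. Nothing is assumed about the size of
the primes or of their exponents.

\begin{thm}\label{main1}
For each $k\ge1$ there is an integer $n_0(k)$ with the following property.
Let $\g$ have rank $n\ge n_0(k)$, and let $\lambda$ be a primitive weight
with $\omega(\dim V(\lambda))\le k$. Then $(\g,\lambda)$ is in
Table~\ref{table1}, for a shape whose polynomial has at most $k$ distinct
roots. In particular, for each of $\mu$ and $\nu$, the number of rows plus the
number of columns is at most $k+1$.
\end{thm}

Our second result concerns a single Lie algebra. Here too the primes may vary
with the weight.

\begin{thm}\label{main2}
Let $\g$ have rank $n$. If $k=1$ or $n\ge2k^2+k$, then $\g$ has only finitely
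many primitive weights $\lambda$ with $\omega(\dim V(\lambda))\le k$.
\end{thm}

Thus the conclusion of Theorem~\ref{main1} holds in all ranks $n\ge2k^2+k$,
with finitely many exceptional pairs $(\g,\lambda)$.

To see how sharp this is, note that $\binom{m+k}{k}$ is the dimension of
$V(k\lambda_1)$ for $A_m$ and of $V(m\lambda_1)$ for $A_k$. For $m=k!\,y$ it
equals $\prod_{j\le k}(1+k!\,y/j)$, which the prime $k$-tuples conjecture
predicts is a product of $k$ primes for infinitely many $y$. On that
conjecture, the bound on the shape in Theorem~\ref{main1} is attained for
every $k$, and Theorem~\ref{main2} fails for $n=k\ge2$.

Gabber \cite[1.6]{katz} found the irreducible modules of prime dimension. His
theorem is a standard tool for computing monodromy groups, and it is also used
in the study of finite linear groups \cite{fz}. Goldstein, Guralnick and Stong
\cite{ggs} answered a question of Katz by treating dimension $pq$. They bound
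the dimension by a power of the largest factor in Weyl's formula, so they must
count primes with multiplicity, and they point out that their method does not
reach prime powers. Prime power dimensions in type $A$ are the subject of a
paper of Peluse \cite{peluse}, and we claim no novelty for that case. For
finite quasisimple groups, prime power degrees were classified in
\cite{bboo,mz}. Taking $k=1$ above gives the following.

\begin{cor}\label{primepower}
Over all $\g$ and all primes $p$ together, only finitely many pairs
$(\g,\lambda)$ with $\lambda$ primitive and $\dim V(\lambda)$ a power of $p$
are missing from Table~\ref{table2}.

In particular, there is an absolute constant $p_0$ such that, for $p>p_0$,
$\dim V(\lambda)$ is a power of $p$ if and only if $\lambda$ is the dilate by
a power of $p$ of a weight $\sigma$ for which
\begin{enumerate}
\item $\sigma=0$; or
\item $\g=\mathfrak{sl}_{p^a}$ or $\mathfrak{so}_{p^a}$, and $V(\sigma)$ is
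the natural module or its dual.
\end{enumerate}
\end{cor}

\begin{cor}\label{twoprimes}
All but finitely many pairs $(\g,\lambda)$ with $n\ge10$, $\lambda$ primitive
and $\dim V(\lambda)=p^aq^b$ for some primes $p,q$ are in Table~\ref{table1},
for a shape with at most two boxes.
\end{cor}

\begin{cor}\label{fixedS}
Let $S$ be a finite set of primes. All but finitely many pairs $(\g,\lambda)$
with $\lambda$ primitive and all prime divisors of $\dim V(\lambda)$ in $S$
are in Table~\ref{table1}, for a shape with at most one box.
\end{cor}

One step of the proof uses compactness. We therefore give no value for
$n_0(k)$ or $p_0$, and we do not determine the finite sets of exceptions. The
exceptions to Corollary~\ref{primepower} known to us are listed in
Section~\ref{sec:cor}.

Here is the plan of the paper. Section~\ref{sec:fixed} proves
Theorem~\ref{main2}. An infinite sequence of weights degenerates to a weighted
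block design, whose size we bound by a quadratic form argument in the spirit
of Deza's theorem on equidistant codes \cite{deza}. To our knowledge, nested
residue classes and positivity play a similar role in recent work on the prime
factors of pairwise sums (Erd\H{o}s's Problem 126; see \cite{ab}).

Sections~\ref{sec:classical}--\ref{sec:shapes} prove Theorem~\ref{main1}. The
hypothesis says that $\lambda+\rho$ minimizes the part of the Weyl numerator
prime to a small set of primes. We deduce that the coordinates of
$\lambda+\rho$ lie in an interval of length $O(n)$, that almost all of them
form one arithmetic progression, that the others are near its ends, and
finally that the shape is bounded. The strategy of confining a set, passing to
a limit measure that minimizes a logarithmic energy, and testing it against
large primes is due to Fr\c{a}czyk and Szumowicz \cite{fs}. They used it to
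show that rings of integers other than $\ZZ$ contain no large optimally
equidistributed sets. In our setting the minimizers exist and must be
identified, and all estimates must be uniform in the primes involved. The
corollaries are proved in Section~\ref{sec:cor}.

\section{Lie algebras of a given rank}\label{sec:fixed}

Let $S$ be a finite set of primes. Put $T=S\cup\{\infty\}$,
$\ZZ_S=\ZZ[1/p:p\in S]$ and
\[
\|z\|=|z|\prod_{p\in S}|z|_p\qquad(z\in\QQ^\times).
\]
For nonzero $z\in\ZZ_S$ this is a positive integer, the part of $z$ prime to
$S$. Call a finite set $X\subset\QQ$ \emph{reduced} if its differences are
integers with greatest common divisor $1$. We shall deduce
Theorem~\ref{main2} from the next lemma.

\begin{lemma}\label{lem:design}
Fix $k,K\ge1$ and $N\ge2k^2+k$. Let $X$ be a reduced set of size $N$, and
suppose that, for some set $S$ of $k$ primes, $\|x-y\|\le K$ for all distinct
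$x,y\in X$. Then the diameter of $X$ is bounded in terms of $k$, $K$ and $N$.
\end{lemma}

We first fix some notation, which is used again in Section~\ref{sec:diam}. For
a reduced set $X$ of diameter $M$ and distinct $x,y\in X$, put
\[
A_p(x,y)=|x-y|_p^{-1}\quad(p\in S),\qquad A_\infty(x,y)=M/|x-y|,
\]
and let $A_v(x,x)=\infty$. These numbers are at least $1$, and
\begin{equation}\label{eq:A}
\prod_{v\in T}A_v(x,y)=\frac{M}{\|x-y\|},\qquad
A_v(x,z)\ge\tfrac12\min\{A_v(x,y),A_v(y,z)\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:far}
\text{for all $x\in X$ and $v\in T$ there is $y\in X$ with $A_v(x,y)\le2$.}
\end{equation}
For $v\in S$ this holds because $X$ is reduced. For $v=\infty$, take $y$ to be
one of the two ends of $X$.

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Suppose that $M\to\infty$ along a sequence of pairs $(X,S)$. Number the
elements of $X$ and of $T$, and pass to a subsequence on which every ratio
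$\log A_v(x,y)/\log M$ with $x\ne y$ has a limit $\alpha_v(x,y)\in[0,1]$.
Then $\sum_v\alpha_v(x,y)=1$. For $\tau>0$, the condition ``$x=y$ or
$\alpha_v(x,y)\ge\tau$'' is an equivalence relation by \eqref{eq:A}, and it
has more than one class by \eqref{eq:far}. Integrating over $\tau$ gives
\[
\alpha_v(x,y)=\sum_{B\in\cB_v,\ B\ni x,y}w_B,\qquad w_B>0.
\]
Here $\cB_v$ is a family of proper subsets of $X$ of size at least $2$. It is
laminar, meaning that any two members are nested or disjoint. Let $\cB$ be the
disjoint union of the $k+1$ families $\cB_v$; it is not empty.

Adjoin one new point to $X$ to get a set $X'$ of size $N+1$. For all distinct
$x,y\in X'$ we have
\begin{equation}\label{eq:design}
\sum_{B\in\cB,\ B\ni x,y}w_B=\epsilon_x+\epsilon_y,
\end{equation}
where $\epsilon=1/2$ on $X$ and $\epsilon=-1/2$ at the new point. Now replace
each $B$ of size greater than $(N+1)/2$ by its complement $B^c$ in $X'$. Since
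\[
1_{B^c}(x)1_{B^c}(y)=1_B(x)1_B(y)+1-1_B(x)-1_B(y),
\]
equation \eqref{eq:design} still holds, with new real numbers $\epsilon_x$.
Each $\cB_v$ is still laminar, and now $2\le|B|\le(N+1)/2$ for all $B$.

Put $E=2\sum_x\epsilon_x$ and $W_j=\sum_{B\in\cB}w_B|B|^j$. Summing
\eqref{eq:design} over all ordered pairs gives
\begin{equation}\label{eq:W}
W_2-W_1=NE,
\end{equation}
so $E>0$.

Fix $v$, and arrange $X'$ on a circle so that each member of $\cB_v$ is an
arc. Summing \eqref{eq:design} over adjacent pairs gives
$\sum_{B\in\cB_v}w_B(|B|-1)\le E$. Hence $W_1\le2(k+1)E$.

Again fix $v$. The maximal members of $\cB_v$, together with the points they
miss, partition $X'$ into parts of size at most $|X'|/2$. These sizes are the
side lengths of a closed, possibly degenerate, plane polygon. So there are
complex numbers $u_x$ of modulus $1$, constant on each part, with
$\sum_xu_x=0$. By \eqref{eq:design},
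\[
\sum_{B\in\cB_v}w_B|B|^2\le\sum_{B\in\cB}w_B\Bigl|\sum_{x\in B}u_x\Bigr|^2
=W_1+\sum_{x\ne y}u_x\overline{u_y}(\epsilon_x+\epsilon_y)=W_1-E .
\]
Thus $W_2\le(k+1)(W_1-E)$. Now \eqref{eq:W} gives
\[
NE\le kW_1-(k+1)E\le(2k^2+k-1)E,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $S$ be a set of $k$ primes containing the prime divisors of
$\dim V(\lambda)$. By Weyl's formula,
$\|\langle\lambda+\rho,\alpha^\vee\rangle\|\le K$ for every root $\alpha$,
where $K=\prod_{\alpha\in\Phi^+}\langle\rho,\alpha^\vee\rangle$.

Put $N=2k^2+k$. Every edge of the Dynkin diagram lies on a path with $N-1$
vertices. This is trivial for $k=1$, and for $k\ge2$ the algebra is classical
of rank at least $N$. Let $X$ consist of $0$ and the partial sums of the
numbers $a_i+1$ along such a path. A sum of consecutive simple coroots on the
path is a coroot, so $\|x-y\|\le K$ for distinct $x,y\in X$. This remains true
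after dividing $X$ by the greatest common divisor of its elements. By
Lemma~\ref{lem:design}, the ratio $(a_i+1)/(a_j+1)$ takes only finitely many
values for adjacent $i$ and $j$. These ratios determine a primitive weight.
\end{proof}

\section{The classical Lie algebras}\label{sec:classical}

We turn to Theorem~\ref{main1}. Fix $k$. From here to the end of
Section~\ref{sec:shapes} we consider a sequence of pairs $(\g,\lambda)$, all
of the same classical type, with $n\to\infty$, $\lambda$ primitive and
$\omega(\dim V(\lambda))\le k$. It suffices to show that some member of any
such sequence satisfies the conclusion of the theorem, so we may pass to
subsequences freely. The symbols $o$ and $O$ refer to this sequence.

For each member choose a set $S$ of $k+1$ primes containing $2$ and the prime
divisors of $\dim V(\lambda)$. Note that $S$ varies along the sequence.

Use the usual coordinates on weights, so that there are $n+1$ of them in type
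$A$ and $n$ otherwise. Define
\[
\pi(y)=\prod_{i<j}(y_i-y_j)\ \text{ in type $A$},\qquad
\pi(y)=\prod_{i<j}(y_i^2-y_j^2)\prod_i(2y_i)^\kappa\ \text{ otherwise},
\]
where $\kappa=1$ in types $B$ and $C$, and $\kappa=0$ in types $A$ and $D$.
Weyl's formula reads $\dim V(\lambda)=\pi(\lambda+\rho)/\pi(\rho)$.

\begin{lemma}\label{lem:min}
If $y$ has coordinates in $\ZZ_S$ and $\pi(y)\ne0$, then
$\|\pi(y)\|\ge\|\pi(\rho)\|$.
\end{lemma}

\begin{proof}
Multiply $y$ by a unit of $\ZZ_S$ to make its coordinates integers, and apply
an element of the Weyl group to make it dominant. Neither operation changes
$\|\pi(y)\|$. Now $\pi(y)/\pi(\rho)=\dim V(y-\rho)$ is an integer.
\end{proof}

Call $y$ \emph{extremal} if equality holds. Put $(x_i)=\lambda+\rho$, choosing
integer coordinates in type $A$. By the choice of $S$, this vector is
extremal. It stays extremal when multiplied by a unit of $\ZZ_S$ or, in type
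$A$, when an integer is added to all coordinates. Let
\[
X=\{x_i\}\ \text{ in type $A$},\qquad X=\{\pm x_i\}\ \text{ otherwise}.
\]
The differences of $X$ are integers. They include all the numbers $a_i+1$,
except that in type $C$ the last one is doubled. So their greatest common
divisor is $1$, or possibly $2$ in type $C$, in which case we halve all the
$x_i$. Thus $X$ is reduced. Let $N=|X|$, which is $n+1$, $2n$ or $2n-1$, and
let $M$ be the diameter of $X$.

The following lemmas are proved in the next three sections.

\begin{lemma}\label{lem:diam}
We have $M=O(N)$.
\end{lemma}

\begin{lemma}\label{lem:prog}
On a subsequence, there is a fixed positive integer $r$, invertible in
$\ZZ_S$, such that $X$ differs in $o(N)$ elements from an $N$-term arithmetic
progression with common difference $r$.
\end{lemma}

\begin{lemma}\label{lem:ends}
On that subsequence, for $n$ large, $(\g,\lambda)$ is in Table~\ref{table1}
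for a shape with $o(n)$ rows and $o(n)$ columns.
\end{lemma}

\section{The diameter}\label{sec:diam}

We need a count that depends on the size of $S$ but not on its elements.

\begin{lemma}\label{lem:count}
Let $0<\theta\le1/2$ and $H\ge1$. There is a constant $c=c(k,\theta)\ge1$ such
that the following hold.
\begin{enumerate}
\item For $0<\tau\le1$, at most $c\,\tau^{1/2}H^\theta N$ nonzero integers $z$
satisfy $|z|\le HN$ and $\|z\|\le\tau N$.
\item If $Z$ is a set of $m$ nonzero integers in $[-HN,HN]$, with
$1\le m\le N$, then
\[
\sum_{z\in Z}\log^+\frac{N}{\|z\|}\le2m+2m\log\frac{cH^\theta N}{m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Rankin's trick. Let $u$ run over the positive integers with all prime
divisors in $S$. The number in (1) is at most
\[
2\sum_u\min\{\tau N,HN/u\}\le2\tau^{1-\theta}H^\theta N\sum_uu^{-\theta},
\]
and $\sum_u u^{-\theta}\le(1-2^{-\theta})^{-k-1}$. By (1), the sum in (2) is
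at most $\int_0^\infty\min\{m,cH^\theta Ne^{-s/2}\}\,ds$, which equals the
stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
Put $H=M/N$ and suppose that $H\to\infty$ on a subsequence. Set
\[
t=|T|=k+2,\qquad\eta=\frac1{4t^3},\qquad\delta=\frac18(2+1/\eta)^{-t},\qquad
\theta=\frac{\delta\eta}4 .
\]

Let $F_i$ be the product of the linear factors of $\pi$ that involve the $i$th
coordinate, evaluated at our extremal vector. Apply Lemma~\ref{lem:min} in
rank $n-1$ to the other coordinates. This shows that $\|F_i\|$ is at most the
quotient of the values of $\pi(\rho)$ in ranks $n$ and $n-1$. In types
$A,B,C,D$ that quotient is the integer
\[
n!,\qquad(2n-1)!,\qquad2(2n-1)!,\qquad(n-1)(2n-3)!
\]
respectively, so $\|F_i\|\le N^N$. For $x\in X$, let $X_x$ be
$X\setminus\{x\}$ in type $A$ and $X\setminus\{\pm x\}$ otherwise. Up to sign,
the differences $x-y$ with $y\in X_x$ are among the factors of one $F_i$, and
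all these factors are integers. Hence
$\sum_{y\in X_x}\log(\|x-y\|/N)\le2\log N$. Lemma~\ref{lem:count}(2) bounds
the negative terms, so
\[
\sum_{y\in X_x}\log^+\frac{\|x-y\|}{N}\le2\theta N\log H+O(N).
\]
Therefore, far enough along the subsequence,
\begin{equation}\label{eq:few}
\#\{y\in X\setminus\{x\}:\|x-y\|\ge NH^\eta\}<\delta N
\quad\text{for every }x\in X.
\end{equation}
We shall find an $x$ for which this fails.

Fix $z\in X$. By Lemma~\ref{lem:count}(1), only $o(N)$ elements $y$ have
$\|z-y\|\le NH^{-\eta}$. So by \eqref{eq:A} and \eqref{eq:few}, at least $N/2$
elements $y$ satisfy
\[
H^{1-\eta}\le\prod_{v\in T}A_v(z,y)\le H^{1+\eta}.
\]
Round each $A_v(z,y)$ down to an integral power of $H^\eta$. There are at most
$(2+1/\eta)^t$ possible outcomes. So there are a set $Y\subset X$ with
$|Y|\ge4\delta N$ and numbers $b_v\ge1$ such that
\[
A_v(z,y)\ge b_v\quad(y\in Y,\ v\in T),\qquad
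H^{1-(t+1)\eta}\le\prod_vb_v\le H^{1+\eta}.
\]
Choose $w\in T$ with $b_w\ge H^{1/(2t)}$. By \eqref{eq:far} there is $x\in X$
with $A_w(z,x)\le2$. Once $b_w>4$, the inequality in \eqref{eq:A} forces
$A_w(x,y)\le4$ for all $y\in Y$.

For $v\ne w$, let $Y_v$ be the set of $y\in Y$ with
$A_v(x,y)\ge b_vH^{(t+2)\eta}$. Any $y,y'\in Y_v$ satisfy
$A_u(y,y')\ge b_u/2$ for all $u\in T$, and also
$A_v(y,y')\ge b_vH^{(t+2)\eta}/2$. The condition at $\infty$ confines $Y_v$ to
an interval, and the other conditions confine it to a residue class. Dividing
the length by the modulus, we get
\[
|Y_v|\le1+\frac{2^tM}{H^{(t+2)\eta}\prod_ub_u}\le1+2^tNH^{-\eta}=o(N).
\]
Each $y\in Y$ outside all the $Y_v$ satisfies
\[
\prod_vA_v(x,y)\le4H^{(t-1)(t+2)\eta}\,H^{1+\eta}\,H^{-1/(2t)}
\le4H^{1-2\eta}\le H^{1-\eta},
\]
that is, $\|x-y\|\ge NH^\eta$. There are at least $(4\delta-o(1))N$ such $y$,
contrary to \eqref{eq:few}.
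\end{proof}

\section{The limiting progression}\label{sec:prog}

Fix an integer $C\ge2$ with $M\le CN$. For a finite set $Y$, let $\Delta(Y)$
be the product of its positive differences, and put
$\Delta_N=\Delta(\{1,\dots,N\})$. The next lemma lets us treat all four types
together.

\begin{lemma}\label{lem:compare}
We have $\log\|\Delta(X)\|=\log\|\Delta_N\|+O(N\log N)$. If $\ell\notin S$ is
a prime with $N/\ell=O(1)$, then the numbers of pairs congruent modulo $\ell$
in $X$ and in $\{1,\dots,N\}$ differ by $O(1)$.
\end{lemma}

\begin{proof}
We claim that $\Delta(X)/\Delta_N$ is a unit of $\ZZ_S$ times
$\prod_{j\le CN}j^{e_j}$, with $e_j=O(1)$. In type $A$ it is a unit. In the
other types, $\Delta(X)/\pi((x_i))^2$ is a power of $2$ times
$\prod_{x_i\ne0}|2x_i|^{\pm1}$, and the $|2x_i|$ are distinct integers not
exceeding $M$. The same holds for $\rho$ and the set $\{\pm\rho_i\}$. That set
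becomes a translate of $\{1,\dots,N\}$ after adding or deleting at most two
points. Each such change multiplies or divides $\Delta$ by a product in which
every integer occurs at most twice. As $\pi((x_i))/\pi(\rho)$ is a unit, the
claim follows.

The first assertion is now clear. For the second, $\ell^2>CN$ for large $N$,
so the two numbers of pairs are the exponents of $\ell$ in $\Delta(X)$ and
$\Delta_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prog}]
For this proof, translate $X$ into $\ZZ\cap[0,CN]$. Give the compact space
$[0,C]\times\widehat\ZZ$ the product $ds\,dy$ of Lebesgue measure and Haar
probability measure. Call a measurable function $h$ on this space
\emph{admissible} if $0\le h\le1$ and $\int h=1$. Say that a sequence of
$N$-element sets $Y\subset\ZZ\cap[0,CN]$ \emph{tends to} $h$ if the measures
$N^{-1}\sum_{y\in Y}\delta_{(y/N,\,y)}$ converge weakly to $h\,ds\,dy$. These
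measures are dominated by the one formed from all integers in $[0,CN]$, which
converges to $ds\,dy$. So, on a subsequence, $X$ tends to an admissible
function $f$. We determine $f$ in four steps.

Write $e(z)=\exp(2\pi iz)$. For $\xi\in\QQ/\ZZ$ put
$g_\xi(s)=\int f(s,y)e(\xi y)\,dy$, extended by zero outside $[0,C]$.

\medskip
\noindent\emph{Step 1. If $\xi$ has order $d$, then
$\sum_{j\in\ZZ}g_\xi(s+jd)$ is constant almost everywhere.}

Write $\xi=b/d$, and fix an integer $m\ge1$ and a sign $\varepsilon$. By the
prime number theorem for progressions, there are primes $\ell\notin S$ with
$\ell\sim N/m$ and $b\ell+\varepsilon\equiv0\pmod d$. Let $n_c$ be the number
of elements of $X$ in the class $c$ modulo $\ell$. The sum $\sum_c(n_c-m)^2$
is twice the number of congruent pairs plus a function of $N$, $m$ and $\ell$.
For the set $\{1,\dots,N\}$ it equals $|N-m\ell|$. So by
Lemma~\ref{lem:compare} it is $o(N)$. The integer $a=(b\ell+\varepsilon)/d$ is
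prime to $\ell$, and hence
\[
\Bigl|\sum_{x\in X}e(ax/\ell)\Bigr|=\Bigl|\sum_c(n_c-m)e(ac/\ell)\Bigr|
\le\sum_c(n_c-m)^2=o(N).
\]
Since $a/\ell=\xi+\varepsilon/(d\ell)$, passing to the limit gives
$\int g_\xi(s)e(\varepsilon ms/d)\,ds=0$. Thus all nonconstant Fourier
coefficients of the periodic function in question vanish. This proves Step 1.

\medskip
It follows that a nonzero $g_\xi$ cannot be supported in an interval shorter
than the order of $\xi$. As $g_0\ne0$, there is a largest order $r\le C$ of a
$\xi$ with $g_\xi\ne0$. Put $Q=r!$. Then $f(s,y)$ depends only on $s$ and on
$y$ modulo $Q$.

\medskip
\noindent\emph{Step 2. Almost everywhere, $f$ is $0$ or $1$.}

On a subsequence, $S$ is the union of a fixed set $S_0$ and of primes tending
to infinity. For admissible $h$ put
\[
I(h)=\iint\Bigl(\log|s-s'|+\sum_{p\in S_0}\log|y-y'|_p\Bigr)
h(s,y)h(s',y')\,ds\,dy\,ds'\,dy'.
\]
If $Y$ tends to $h$, then
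\[
2N^{-2}\log\|\Delta(Y)\|-\log N\longrightarrow I(h).
\]
Indeed, a given element of $Y$ is within $\tau N$ of at most $2\tau N$ others,
and is congruent modulo $p^j$ to at most $CN/p^j$ others. So the logarithms
can be truncated with uniformly small error, and a prime $p\in S\setminus S_0$
contributes at most $C\log p/(p-1)=o(1)$.

Every continuous admissible $h$ is the limit of some sequence $Y$: select each
integer $y\in[0,CN]$ independently with probability $h(y/N,y)$, and then add or
remove $o(N)$ points. The type $A$ case of Lemma~\ref{lem:min} gives
$\|\Delta(Y)\|\ge\|\Delta_N\|$. By Lemma~\ref{lem:compare}, therefore,
\begin{equation}\label{eq:energy}
I(f)\le I(h).
\end{equation}
Approximation in $L^1$ extends this to all admissible $h$.

Suppose that $\gamma<f(s,y_0)<1-\gamma$ for some $\gamma>0$, some class $y_0$
modulo $Q$ and all $s$ in a set of positive measure. Choose a nonzero real
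function $u(s)$ supported in that set, with $|u|\le\gamma$ and $\int u=0$. The
functions $h_\pm=f\pm u(s)1_{y\equiv y_0}$ are admissible. Because $\int u=0$,
the $p$-adic terms drop out of the second difference, and
\[
I(h_+)+I(h_-)-2I(f)=\frac2{Q^2}\iint\log|s-s'|\,u(s)u(s')\,ds\,ds'
=-\frac1{Q^2}\int\frac{|\widehat u(\zeta)|^2}{|\zeta|}\,d\zeta .
\]
This is negative, contrary to \eqref{eq:energy}.

\medskip
Let $\Omega_s=\{y\in\ZZ/Q\ZZ:f(s,y)=1\}$. Discarding a null set, we consider
from now on only those $s\in(0,C)$ that are Lebesgue points of all the
functions $f(\cdot,y)$ and at which $g_\xi$ vanishes for all $\xi$ of order
greater than $r$.

\medskip
\noindent\emph{Step 3. If $y\in\Omega_s$ and $y'\in\Omega_{s'}$, then
$|s-s'|\le\gcd(y-y',Q)$.}

Let $d=\gcd(y-y',Q)$ and suppose that $s-s'>d$. There are primes
$\ell\notin S$ with $\ell\sim(s-s')N/d$ and $d\ell\equiv y-y'\pmod Q$. Fix a
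small $\gamma>0$. For large $N$, the set $X$ contains more than two thirds of
the integers congruent to $y$ modulo $Q$ within $\gamma N$ of $sN$. The same
holds for $y'$ and $s'$. Translation by $d\ell$ carries the second of these
progressions to the first, apart from $o(N)$ terms. So the number of pairs in
$X$ congruent modulo $\ell$ tends to infinity. But $\ell>N$, so
$\{1,\dots,N\}$ has no such pair. This contradicts Lemma~\ref{lem:compare}.

\medskip
\noindent\emph{Step 4. The function $f$ is the indicator function of a set
$[s_0,s_0+r]\times(y_0+r\widehat\ZZ)$.}

Let $[s_0,s_1]$ be the smallest interval outside which $g_0$ vanishes almost
everywhere. By Step 1, $s_1-s_0\ge r$. Take any $s,s'$ with $|s-s'|>r-1$ such
that $\Omega_s$ and $\Omega_{s'}$ are nonempty. Fix $y'\in\Omega_{s'}$ and put
$B=\Omega_s-y'$.

The function $1_B$ is a combination of characters of order at most $r$. Let
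$\phi$ be its average under multiplication by the units of $\ZZ/Q\ZZ$. Then
$\phi$ is a combination of Ramanujan sums with moduli at most $r$, so
\[
\phi(y)=\sum_{d\le r,\ d\mid y}\beta_d
\]
for some constants $\beta_d$. By Step 3, $\phi(y)=0$ whenever
$\gcd(y,Q)<|s-s'|$. Taking $y=1,\dots,r-1$ in turn gives
$\beta_1=\dots=\beta_{r-1}=0$. Since $B$ is nonempty, $\beta_r\ne0$. Hence
$B\subset r\ZZ/Q\ZZ$. Also $\phi(r)\ne0$, so $|s-s'|\le r$. Letting $s$ and
$s'$ approach $s_0$ and $s_1$, we find that $s_1-s_0=r$.

Since $B\subset r\ZZ/Q\ZZ$, the Fourier transform of $1_B$ is constant on the
cosets of $r^{-1}\ZZ/\ZZ$. Every nontrivial coset meets the interval
$(0,1/r)$, and so contains an element of order greater than $r$. The transform
is therefore supported on $r^{-1}\ZZ/\ZZ$, which forces $B=r\ZZ/Q\ZZ$.

Thus $|g_{1/r}(s)|=1/r$ on a set of positive measure. By Step 1, $g_{1/r}$ is
constant almost everywhere on $[s_0,s_1]$. On that interval we then have
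$g_0\ge|g_{1/r}|=1/r$, and $\int g_0=1$ forces equality. So for almost all
$s\in[s_0,s_1]$ the set $\Omega_s$ has measure $1/r$, and $e(y/r)$ takes on it
a single value, independent of $s$. This proves Step 4.

\medskip
By Step 4, all but $o(N)$ elements of $X$ lie in $[s_0N,(s_0+r)N]$ and are
congruent to $y_0$ modulo $r$. There are $N+O(1)$ such integers. Finally, let
$h$ be the indicator function of $[0,1]\times\widehat\ZZ$. Then
\eqref{eq:energy} gives
\[
\log r+\sum_{p\in S_0}\log|r|_p=I(f)-I(h)\le0,
\]
so all prime divisors of $r$ lie in $S_0$.
\end{proof}

\section{Stray coordinates}\label{sec:ends}

We now locate the remaining $o(N)$ elements of $X$ by moving one coordinate at
a time.

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
In type $A$, translate the $x_i$ so that a middle term of the progression of
Lemma~\ref{lem:prog} is $0$. In the other types $X=-X$, so the progression
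differs from its negative in $o(N)$ terms. Now divide the $x_i$ by $r$. The
vector remains extremal, and we keep the name $X$ for the resulting set. It
lies in
\[
\Lambda=\tfrac1{2r}\ZZ\cap[-CN,CN],
\]
and, for some $\epsilon\in\{0,1/2\}$, it differs in $o(N)$ elements from
\[
P=\{z\in\ZZ+\epsilon:|z|\le N/2\}.
\]
For distinct $z,y\in\Lambda$, the number $2r(z-y)$ is an integer of size
$O(N)$, and $\|2r(z-y)\|=\|z-y\|$. For $z\in\Lambda$ and $Y\subset\Lambda$ put
\[
U_Y(z)=\frac1N\sum_{y\in Y\setminus\{z\}}\log\frac{\|z-y\|}{N}.
\]
All error terms below are uniform in $z$. The summands are bounded above, so
Lemma~\ref{lem:count}(2) with $m=o(N)$ gives $U_X(z)=U_P(z)+o(1)$.

We compute $U_P(z)$ one place at a time. The real place contributes a Riemann
sum equal to $L(z/N)+o(1)$, where
\[
L(s)=\int_{-1/2}^{1/2}\log|s-s'|\,ds'.
\]
The function $L$ is even, continuous and strictly increasing for $s\ge0$, and
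$L(1/2)-L(0)=\log2$. Let $p\in S$. If $|z-\epsilon|_p\le1$, then the number of
$y\in P\setminus\{z\}$ with $|z-y|_p\le p^{-j}$ is $N/p^j+O(1)$, and it is zero
for $p^j>4rCN$. So $p$ contributes $-\log p/(p-1)+O(N^{-1}\log N)$. If
$|z-\epsilon|_p>1$, then $p$ divides $2r$ and contributes at least
$\log p+o(1)$. This second case occurs for some $p\in S$ whenever
$z\notin\ZZ+\epsilon$. Note that $\log p+\log p/(p-1)\ge\log4$ for every prime
$p$. Setting $U^*=L(1/2)-\sum_{p\in S}\log p/(p-1)$, we obtain
\begin{equation}\label{eq:U}
\begin{aligned}
U_X(z)-U^*&=L(z/N)-L(1/2)+o(1)&&\text{if }z\in\ZZ+\epsilon,\\
U_X(z)-U^*&\ge\log2+o(1)&&\text{if }z\notin\ZZ+\epsilon.
\end{aligned}
\end{equation}

Call $z\in\Lambda\setminus X$ a \emph{vacancy}, unless $z=0$ and $\kappa=1$.
Let $x\in X$ and let $z$ be a vacancy. Replace the coordinate that gives rise
to $x$ by $z$. The value of $\pi$ remains nonzero, so by Lemma~\ref{lem:min}
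$\|\pi\|$ does not decrease. Up to sign, the factors removed from $\pi$ are the
differences in $U_X(x)$, and the factors inserted are the differences in
$U_X(z)$, with $O(1)$ exceptions. Each exceptional factor has $\|\cdot\|$
between $1$ and $O(N)$. Hence
\[
U_X(x)\le U_X(z)+o(1).
\]
The set $\ZZ+\epsilon$ contains both an element of $X$ and a vacancy within
$o(N)$ of $N/2$. Comparing with these two points, we get $U_X\le U^*+o(1)$ on
$X$, and $U_X\ge U^*-o(1)$ at every vacancy. By \eqref{eq:U}, for large $N$:
\begin{enumerate}
\item $X\subset\ZZ+\epsilon$;
\item every $x\in X$ has $|x|\le N/2+o(N)$;
\item every vacancy $z\in\ZZ+\epsilon$ has $|z|\ge N/2-o(N)$.
\end{enumerate}

In type $A$, it follows that $(x_i)$ is a decreasing string of consecutive
integers plus a vector
\[
(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1),
\]
where $\mu$ and $\nu$ are partitions with $o(n)$ rows and columns. So
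$\lambda=\mu+\nu^*$.

In the other types, $(x_1,\dots,x_{n-1},|x_n|)$ is the sum of such a partition
$\mu$ and one of the vectors
\[
(n-\tfrac12,\dots,\tfrac12),\qquad(n,\dots,1)\ \text{ if }\kappa=1,\qquad
(n-1,\dots,0)\ \text{ if }\kappa=0.
\]
Now $\lambda$ is the unique primitive weight for which $\lambda+\rho$ is a
positive multiple of $(x_i)$. In each of the types $B$, $C$ and $D$, the two
possibilities give the two lines of Table~\ref{table1}.
\end{proof}

\section{Shapes}\label{sec:shapes}

Write $\mu'$ for the conjugate of a partition $\mu$, and $H_\mu$ for the
product of its hook lengths. The box in row $i$ and column $j$ is $(i,j)$.
Define
\begin{align*}
\Pgl_{\mu,\nu}(z)&=\frac1{H_\mu H_\nu}
\prod_{(i,j)\in\mu}(z-\nu'_i-\mu'_j+i+j-1)
\prod_{(i,j)\in\nu}(z+\nu_i+\mu_j-i-j+1),\\
\Po_\mu(z)&=\frac1{H_\mu}
\prod_{\substack{(i,j)\in\mu\\ i\ge j}}(z+\mu_i+\mu_j-i-j)
\prod_{\substack{(i,j)\in\mu\\ i<j}}(z-\mu'_i-\mu'_j+i+j-2),\\
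\Psp_\mu(z)&=\frac1{H_\mu}
\prod_{\substack{(i,j)\in\mu\\ i>j}}(z+\mu_i+\mu_j-i-j+2)
\prod_{\substack{(i,j)\in\mu\\ i\le j}}(z-\mu'_i-\mu'_j+i+j).
\end{align*}
If a box contributes the factor $z+c$, we call $c$ its \emph{label}.

The four lines of Table~\ref{table1} with $\lambda=\mu+\nu^*$ or $\lambda=\mu$
are the dimension formulas of El Samra and King \cite{esk}. The second lines
for $B_n$ and $C_n$ follow from them. Indeed, these two types have the same
polynomial $\pi$, which is homogeneous of degree $n^2$, and the quotient of
their values of $\pi(\rho)$ is $2^n$, the dimension of the spin module.

For the last line, let $\mu$ have $l$ rows and put $y=(u,u-1,\dots)$, with
$u=n$ in type $C$ and $u=n-\frac12$ in type $D$. In both cases
$\pi(y+\mu)/\pi(y)=\Psi(y+\mu)/\Psi(y)$, where
\[
\Psi(x)=\prod_{i<j\le l}(x_i^2-x_j^2)
\prod_{i\le l}\frac{\Gamma(x_i+u-l+1)}{\Gamma(x_i-u+l)}.
\]
This quotient is a rational function of $u$. It equals $\Psp_\mu(2u)$ for all
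large integers $u$, and hence identically. As the half-spin modules have
dimension $2^{n-1}$, the last line follows.

\begin{lemma}\label{lem:roots}
The polynomial of a shape has at least
$\max\{\mu_1,\nu_1\}+\max\{\mu'_1,\nu'_1\}-1$ distinct roots.
\end{lemma}

\begin{lemma}\label{lem:labels}
Let a shape have $b$ boxes, and let $q$ be a positive integer. At most
$4\sqrt b+8b/q$ boxes have their label in a given residue class modulo $q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
For $\Po_\mu$, the labels in the first column are distinct and at least
$\mu_1-\mu'_1$, and those in the rest of the first row are distinct and
smaller than this. For $\Psp_\mu$, the labels in the first row are distinct
and at most $\mu_1-\mu'_1$, and those in the rest of the first column are
distinct and larger than this. For $\Pgl_{\mu,\nu}$, the first row of $\nu$
has $\nu_1$ distinct labels that are $\ge0$, and the first column of $\mu$ has
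$\mu'_1$ distinct labels that are $\le0$. Dual modules have the same
dimension, so $\Pgl_{\mu,\nu}=\Pgl_{\nu,\mu}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Cut the hook of each diagonal box $(i,i)$ of $\mu$ or $\nu$ into a horizontal
and a vertical strip. Put the diagonal box in the vertical strip for $\Po_\mu$
and in the horizontal strip otherwise. This divides the boxes into at most
$4\sqrt b$ strips, at most four for each $i$.

Along a strip with index $i$, the label is a constant plus or minus
$\gamma_j-j$, where $j$ runs through integers in $[i,\gamma^*_i]$. Here
$\gamma$ and $\gamma^*$ are two different entries of the list
$\mu,\mu',\nu,\nu'$. So the labels on the strip are distinct, and they lie in
an interval of length $L_i=\mu_i+\mu'_i+\nu_i+\nu'_i$. At most $1+L_i/q$ of
them lie in one class modulo $q$. Finally, $\sum_iL_i=2b$.
\end{proof}

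\begin{proof}[Proof of Theorem~\ref{main1}]
Take the subsequence given by Lemma~\ref{lem:ends}. We may assume that the
shapes are nonempty. Let $b$ be the number of boxes and put
$w=\max\{\mu_1,\mu'_1,\nu_1,\nu'_1\}$, so that $w\le b$ and $w=o(n)$. By
Table~\ref{table1}, $\dim V(\lambda)=2^aR$ with $a\ge0$ and
\[
R=\frac1{H_\mu H_\nu}\prod_{\text{boxes}}(m+c).
\]
Here $c$ is the label of the box and $m$ is an integer with $n<m\le2n+1$.

The hook lengths and the absolute values of the labels are at most $2w$. So
for large $n$ every factor $m+c$ lies in $[n/2,3n]$, and $R\ge(n/4w)^b$. On
the other hand, by Lemma~\ref{lem:labels}, the exponent $v_p(R)$ of a prime
$p$ in $R$ satisfies
\[
v_p(R)\log p\le\sum_{j\ge1,\ p^j\le3n}\Bigl(4\sqrt b+\frac{8b}{p^j}\Bigr)\log p
\le4\sqrt b\log3n+8b .
\]
Only the primes of $S$ occur in $R$, so
\[
b\log(n/4w)\le(k+1)\bigl(4\sqrt b\log3n+8b\bigr).
\]
Since $n/w\to\infty$, this gives $\sqrt b\,\log(n/4w)=O(\log n)$. In
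particular $w\le b=O(\log^2n)$. But then $\log(n/4w)\sim\log n$, and so
$b=O(1)$.

Pass to a subsequence on which the shape and the line of the table are fixed.
For each label $c$, let $q_c$ be the largest prime power dividing $m+c$. Then
$q_c\to\infty$. Once $q_c>H_\mu H_\nu$, the corresponding prime divides
$\dim V(\lambda)$. If $q_c$ and $q_{c'}$ are powers of the same prime, then the
smaller one divides $c-c'$, which for large $n$ forces $c=c'$. So there are at
most $k$ distinct labels, that is, at most $k$ distinct roots. The last
assertion of the theorem follows from Lemma~\ref{lem:roots}.
\end{proof}

\section{The corollaries}\label{sec:cor}

\begin{table}[htbp]
\caption{The families of primitive weights with $\dim V(\lambda)$ a power of
a prime $p$}\label{table2}
\[
\begin{array}{|l|l|l|l|}
\hline
\g & \lambda & \dim V(\lambda) & \text{Condition}\\ \hline\hline
\text{any} & 0 & 1 & \\ \hline
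A_n,\ n\ge2 & \lambda_1,\ \lambda_n & n+1 & n+1=p^a\\ \hline
B_n,\ n\ge2 & \lambda_1 & 2n+1 & 2n+1=p^a\\
 & \lambda_n & 2^n & p=2\\
 & \lambda_1+\lambda_n & 2^{n+1}n & p=2,\ n=2^a\\ \hline
C_n,\ n\ge3 & \lambda_1 & 2n & p=2,\ n=2^a\\
 & \lambda_1+\dots+\lambda_{n-1} & 2^{n(n-1)} & p=2\\ \hline
D_n,\ n\ge4 & \lambda_1 & 2n & p=2,\ n=2^a\\
 & \lambda_{n-1},\ \lambda_n & 2^{n-1} & p=2\\ \hline
\end{array}
\]
\end{table}

\begin{proof}[Proof of Corollary~\ref{primepower}]
By Theorem~\ref{main2}, the ranks below $n_0(1)$ contribute finitely many
pairs. In higher rank, Theorem~\ref{main1} shows that $\mu$ and $\nu$ each
have at most one box. They cannot both be nonempty, since
$\Pgl_{(1),(1)}(z)=z^2-1$ has two roots. The polynomial of the empty shape is
$1$, and that of a single box is $z$. So Table~\ref{table2} can be read off
from Table~\ref{table1}.

For the second assertion, choose $p_0\ge3$ to be at least every prime that
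occurs in the finitely many exceptions. The dilate of $\sigma$ by $m$ gives a
module of $p$-power dimension exactly when both $m$ and $\dim V(\sigma)$ are
powers of $p$.
\end{proof}

There are exceptions. The pair $(G_2,\lambda_1)$ gives dimension $7$, the pair
$(F_4,\lambda_3+\lambda_4)$ gives $2^{12}$, and
\[
(G_2,2\lambda_1),\quad(B_3,2\lambda_1),\quad(C_4,\lambda_2),\quad
(E_6,\lambda_1),\quad(E_6,\lambda_6)
\]
all give $27$. We know of no others, but we have not proved that this list is
complete.

\begin{proof}[Proof of Corollary~\ref{twoprimes}]
By Theorems~\ref{main1} and~\ref{main2} with $k=2$, it is enough to show that
a shape whose polynomial has at most two distinct roots has at most two boxes.
By Lemma~\ref{lem:roots}, either $\mu$ and $\nu$ both fit in a row of length
two, or both fit in a column of length two. Up to interchanging $\mu$ and
$\nu$, the polynomials of such shapes with more than two boxes are
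\begin{align*}
\Pgl_{(2),(1)}(z)&=z(z-1)(z+2)/2,&\Pgl_{(2),(2)}(z)&=z^2(z-1)(z+3)/4,\\
\Pgl_{(1,1),(1)}(z)&=z(z+1)(z-2)/2,&\Pgl_{(1,1),(1,1)}(z)&=z^2(z+1)(z-3)/4.
\end{align*}
Each has three distinct roots.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixedS}]
We use Mahler's theorem \cite{mahler}: the equation $a+b=c$ has only finitely
many solutions in coprime positive integers whose prime divisors lie in a
given finite set.

First fix $\g$. For adjacent nodes $i$ and $j$, the numbers $a_i+1$, $a_j+1$
and their sum all divide
$\dim V(\lambda)\prod_{\alpha\in\Phi^+}\langle\rho,\alpha^\vee\rangle$. So
$(a_i+1)/(a_j+1)$ takes finitely many values, and $\g$ contributes finitely
many primitive weights.

In large rank, Theorem~\ref{main1} leaves finitely many shapes. By
Lemma~\ref{lem:roots} and the formula for $\Pgl_{(1),(1)}$, a shape with more
than one box has two different labels $c$ and $c'$. Let $m$ be the argument of
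the polynomial in Table~\ref{table1}. Both $m+c$ and $m+c'$ divide
$H_\mu H_\nu\dim V(\lambda)$, and their difference is fixed. By Mahler's
theorem, $m$ is bounded.
\end{proof}

\end{document}
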